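\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[The growth of graded linear series]{The growth of graded linear series by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky has shown that if $L$ is a graded linear series of Kodaira-Iitaka dimension $q\ge 0$ on a reduced projective scheme, then $\dim_kL_n/n^q$ converges along each residue class modulo some positive integer. We give a short proof, valid over any field, which uses no convex geometry, no approximation theorem and no extension of the ground field. The main step is an inequality for products of subspaces of a function field, which comes from division with remainder in $\ZZ^q$.
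\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Cutkosky's paper \cite{C1} (Theorem 5.2 there). It states that if $L$ is a graded linear series of Kodaira-Iitaka dimension $q\ge 0$ on a reduced projective scheme over a perfect field $k$, then there is a positive integer $r$ such that
$$
\lim_{n\rightarrow\infty}\frac{\dim_kL_{a+nr}}{n^q}
$$
exists for every $a\in\NN$. On a variety, $r$ can be taken to be the index $m$ of $L$ (Theorem 4.4 \cite{C1}). We prove the statement for varieties in Theorem \ref{TheoremVar} and the statement for reduced schemes in Theorem \ref{TheoremRed}, with no assumption on $k$.

For varieties over an algebraically closed field the result is due to Kaveh and Khovanskii \cite{KK}, with important cases proven by Okounkov \cite{Ok} and by Lazarsfeld and Musta\c{t}\u{a} \cite{LM}. In these papers a valuation turns $L$ into a semigroup of lattice points. One shows that the cone over this semigroup has a compact slice, the Newton-Okounkov body. Building on Khovanskii's theorem on finitely generated semigroups \cite{Kh}, one then shows that the semigroup contains all points of the group it generates which lie deep inside the cone. Finally, the number of these points is compared with the volume of the slice. The proof in \cite{C1} reduces to this theory by a Galois base change. Cutkosky later treated arbitrary fields \cite{C2}, \cite{C3}, by applying the semigroup theorem to several semigroups at once. Another proof over arbitrary fields is given by Chen and Ikoma \cite{CI}, who combine a subfiniteness theorem with an Arakelov theoretic construction of Newton-Okounkov bodies. For the complete series of a big line bundle, the limit can also be deduced from Fujita approximation (Example 11.4.7 \cite{La}).

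We keep the valuation, and replace the theory of semigroups and convex bodies by one observation: for a positive integer $t$, the vectors
$$
t\gamma+b,\qquad \gamma\in\ZZ^q,\quad b\in\{0,\ldots,t-1\}^q,
$$
are all different. On a variety, this shows that $h(n)=\dim_kL_{mn}$ satisfies
$$
h(t(p+c))\ge t^q\,h(p)
$$
for all positive integers $t$ and $p$, where $c$ is a constant. Letting first $t$ and then $p$ go to infinity, we find that the liminf of $h(n)/n^q$ is at least its limsup. Beyond basic field theory and the properties of ample line bundles, the proof uses only the existence of the Hilbert polynomial and the extension of valuations to a finite field extension. It does not express the limit as the volume of a convex body. It does give, with no further work, the algebraic form of Fujita approximation and an upper bound for $h(n)$ with error $O(n^{q-1})$ (Corollary \ref{CorFuj}).

Several ingredients come from earlier work. Counting dimensions with a valuation of maximal rational rank is the idea of \cite{Ok}, \cite{LM} and \cite{KK}. Graded pieces of dimension larger than one, and the injectivity of multiplication on them, are used in Section 4 of \cite{C2}. Working in the field of ratios of $L$ is the point of view of \cite{CI}. The passage from varieties to reduced schemes is that of \cite{C1}, and Example \ref{ExampleNR}, which shows that reducedness is needed, is a variant of an example given there. The comparison of liminf and limsup is modelled on Fekete's lemma. Our inequality is a characteristic free analogue of the Frobenius estimates used for Hilbert-Kunz multiplicities (see Polstra and Tucker \cite{PT}) and for Hilbert functions of fat points (Dinh and Ha \cite{DH}). What we add is Proposition \ref{PropDil} and its use to prove convergence, for which we know no earlier reference.

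Throughout, $k$ is an arbitrary field, and varieties are integral. If $V$ and $W$ are $k$-subspaces of a commutative $k$-algebra, then $VW$ denotes the span of the products $vw$ with $v\in V$ and $w\in W$, and $V^t$ denotes the product of $t$ copies of $V$. Valuations are written additively, with $\nu(0)=\infty$.

\section{Graded linear series and their fields of ratios}\label{SecDef}

Let $\mathcal L$ be a line bundle on a projective $k$-scheme $X$. A {\it graded linear series} for $\mathcal L$ is a graded $k$-subalgebra
$$
L=\bigoplus_{n\ge0}L_n\subset\bigoplus_{n\ge 0}\Gamma(X,\mathcal L^n).
$$
Its {\it Kodaira-Iitaka dimension} $q(L)$ is the largest $q\ge 0$ for which $L$ contains $q+1$ homogeneous elements of positive degree that are algebraically independent over $k$. If there is no such $q$, then $q(L)=-\infty$. Replacing such elements by suitable powers, we can arrange that they have the same degree $e$. Counting monomials in them gives
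\begin{equation}\label{eqLow}
\dim_kL_{en}\ge\binom{n+q}{q}\quad\mbox{for all }n.
\end{equation}

Now let $X$ be a variety. Then $L$ is a graded domain, so $q(L)\ge 0$ exactly when $L_n\ne0$ for some $n>0$. In this case the {\it index} $m(L)$ is the greatest common divisor of all such $n$, and the {\it field of ratios} of $L$ is the subfield
$$
F(L)=\{f/g\mid f,g\in L_n\mbox{ for some }n>0,\ g\ne0\}
$$
of the function field $k(X)$. Finitely many elements of $F(L)$ can always be written in this form with a common denominator, namely the product of their denominators.

The following facts are well known. We prove them in the appendix.

\begin{Lemma}\label{LemmaBasic}
Suppose that $L$ is a graded linear series on a projective variety over $k$, with $q=q(L)\ge0$. Then
\begin{enumerate}
\item[1.] $F(L)$ is a finite extension of a rational function field $k(x_1,\ldots,x_q)$.
\item[2.] $\dim_kL_n=O(n^q)$.
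\end{enumerate}
\end{Lemma}

\section{A dilation inequality}

We recall a textbook fact (Sections 3.1 and 3.2 of \cite{EP}). If $F$ is a finite extension of a field $E$, then every valuation of $E$ extends to $F$, and the value group of $E$ has index at most $[F:E]$ in the value group of the extension.

\begin{Proposition}\label{PropDil}
Suppose that $F$ is a finite extension of a rational function field $k(x_1,\ldots,x_q)$. Then there exists a finite dimensional $k$-subspace $U$ of $F$ such that
$$
\dim_k(UV)^t\ge t^q\dim_kV
$$
for all finite dimensional $k$-subspaces $V$ of $F$ and all positive integers $t$.
\end{Proposition}

\begin{proof}
Sending a nonzero polynomial to its lexicographically least exponent defines a valuation of $k(x_1,\ldots,x_q)$ which is trivial on $k$ and has value group $\ZZ^q$. Extend it to a valuation $\nu$ of $F$. The value group of $\nu$ is torsion free and has a subgroup of finite index which is free of rank $q$, so it is itself free of rank $q$. We identify it, as a group, with $\ZZ^q$. Choose $u_1,\ldots,u_q\in F$ whose values are the standard basis vectors, so that $u^b=u_1^{b_1}\cdots u_q^{b_q}$ has value $b$. Let $U$ be the span of the $u^b$ with $b\in\{0,1\}^q$.

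For a finite dimensional $k$-subspace $W$ of $F$ and $\gamma\in\ZZ^q$, let
$$
\gr_\gamma W=\{w\in W\mid\nu(w)\ge\gamma\}/\{w\in W\mid\nu(w)>\gamma\}.
$$
Nonzero elements with distinct values are linearly independent over $k$. Thus $\nu$ defines a finite filtration of $W$, and
$$
\dim_kW=\sum_\gamma\dim_k\gr_\gamma W.
$$

Take $W=(UV)^t$. Suppose that $\gamma=\nu(v)$ for some nonzero $v\in V$, and that $b\in\{0,\ldots,t-1\}^q$. Since $u^b\in U^t$, multiplication by $v^{t-1}u^b$ maps $V$ into $W$. It adds $(t-1)\gamma+b$ to all values, so it induces an injection
$$
\gr_\gamma V\rightarrow\gr_{t\gamma+b}W.
$$
By uniqueness of division with remainder, distinct pairs $(\gamma,b)$ give distinct vectors $t\gamma+b$. Summing over these pairs, we obtain
$$
\dim_kW\ge\sum_{\gamma,b}\dim_k\gr_{t\gamma+b}W\ge t^q\sum_\gamma\dim_k\gr_\gamma V=t^q\dim_kV.
$$
\end{proof}

\section{Limits on varieties}

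\begin{Theorem}\label{TheoremVar}
Suppose that $L$ is a graded linear series on a projective variety over a field $k$, with $q=q(L)\ge0$ and $m=m(L)$. Then the limit
$$
\lambda(L)=\lim_{n\rightarrow\infty}\frac{\dim_kL_{mn}}{n^q}
$$
exists, and $0<\lambda(L)<\infty$.
\end{Theorem}

\begin{proof}
Write $h(n)=\dim_kL_{mn}$. By Lemma \ref{LemmaBasic}, we may apply Proposition \ref{PropDil} to $F(L)$. Let $U$ be the resulting subspace. Taking a common denominator for a basis of $U$, we find $c>0$ and $0\ne g\in L_{mc}$ with $gU\subset L_{mc}$. We claim that
\begin{equation}\label{eqKey}
h(t(p+c))\ge\dim_k(L_{m(p+c)})^t\ge t^q\,h(p)
\end{equation}
for all positive integers $t$ and $p$. The first inequality holds because $L$ is a graded ring. For the second, we may assume that there is a nonzero $f\in L_{mp}$. Then $V=f^{-1}L_{mp}$ is a subspace of $F(L)$ of dimension $h(p)$, and $fg\,UV\subset L_{m(p+c)}$. The claim now follows from Proposition \ref{PropDil}.

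The positive integers $n$ with $h(n)\ne0$ are closed under addition and have greatest common divisor $1$, so they include all $n\ge n_0$ for some $n_0$. Multiplying by a nonzero element of $L_{m(n-j)}$, we see that $h(n)\ge h(j)$ whenever $n-j\ge n_0$. Fix $p$, and for large $n$ let $t=\lfloor(n-n_0)/(p+c)\rfloor$. Then
$$
h(n)\ge h(t(p+c))\ge t^q\,h(p).
$$
Since $t/n$ tends to $1/(p+c)$, we have
\begin{equation}\label{eqInf}
\liminf_{n\rightarrow\infty}\frac{h(n)}{n^q}\ge\frac{h(p)}{(p+c)^q}.
\end{equation}
As $p\rightarrow\infty$, the right side has the same limsup as $h(p)/p^q$. Thus the limit exists. It is finite by Lemma \ref{LemmaBasic} and positive by (\ref{eqLow}).
\end{proof}

The proof also yields two known refinements, which will not be needed below. The first is the upper bound of Chen and Ikoma (Theorem 5.4 \cite{CI}). The second is Fujita approximation for graded linear series (\cite{LM}, \cite{KK}, \cite{C3}).

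\begin{Corollary}\label{CorFuj}
With the assumptions of Theorem \ref{TheoremVar}, there exists a constant $c$ such that $\dim_kL_{mp}\le\lambda(L)(p+c)^q$ for all $p\ge1$. Further,
$$
\lim_{p\rightarrow\infty}\ \lim_{t\rightarrow\infty}\frac{\dim_k(L_{mp})^t}{(pt)^q}=\lambda(L).
$$
\end{Corollary}

\begin{proof}
The first statement is (\ref{eqInf}). For fixed $p>c$, the Hilbert function $\dim_k(L_{mp})^t$ is a polynomial in $t$ for large $t$, and by (\ref{eqKey}) it lies between $t^qh(p-c)$ and $h(tp)$. Thus the inner limit exists, and lies between $h(p-c)/p^q$ and $\lambda(L)$. Now let $p\rightarrow\infty$.
\end{proof}

\section{Limits on reduced schemes}

\begin{Theorem}\label{TheoremRed}
Suppose that $L$ is a graded linear series on a reduced projective scheme $X$ over a field $k$, with $q=q(L)\ge0$. Then there is a positive integer $r$ such that, for every $a\in\NN$, the limit
$$
\lim_{n\rightarrow\infty}\frac{\dim_kL_{a+nr}}{n^q}
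$$
exists and is finite.
\end{Theorem}

\begin{proof}
As in \cite{C1}, we filter $L$ by vanishing on the irreducible components $X_1,\ldots,X_s$ of $X$, taken with their reduced structure. For $n\ge 1$, let $I^i_n$ be the space of sections in $L_n$ which restrict to zero on $X_1,\ldots,X_i$. Then $I^0_n=L_n$, and $I^s_n=0$ because $X$ is reduced. Let $M^i_n\cong I^{i-1}_n/I^i_n$ be the image of $I^{i-1}_n$ under restriction to $X_i$. With $M^i_0=k$, these spaces form a graded linear series $M^i$ on the variety $X_i$, and
\begin{equation}\label{eqSum}
\dim_kL_n=\sum_{i}\dim_kM^i_n\quad\mbox{for }n\ge1.
\end{equation}
Discard those $M^i$ which vanish in all positive degrees. For the others, let $q_i=q(M^i)\ge0$ and $m_i=m(M^i)$. Algebraically independent homogeneous elements of $M^i$ lift to algebraically independent homogeneous elements of $L$, so $q_i\le q$.

Let $r$ be the least common multiple of the $m_i$, and fix $a\in \NN$. If $m_i$ does not divide $a$, then $M^i_{a+nr}=0$ for all $n$. If $m_i$ divides $a$, then by Theorem \ref{TheoremVar},
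$$
\lim_{n\rightarrow\infty}\frac{\dim_kM^i_{a+nr}}{n^{q_i}}=\lambda(M^i)\left(\frac r{m_i}\right)^{q_i}.
$$
Thus (\ref{eqSum}) gives
$$
\lim_{n\rightarrow\infty}\frac{\dim_kL_{a+nr}}{n^q}=\sum_{i:\ q_i=q,\ m_i\mid a}\lambda(M^i)\left(\frac r{m_i}\right)^{q}.
$$
\end{proof}

Theorems \ref{TheoremVar} and \ref{TheoremRed} remain true with ``proper'' in place of ``projective'', which is the generality of \cite{C2} and \cite{C3}. Indeed, by Chow's lemma a proper variety $X$ admits a birational morphism $X'\rightarrow X$ from a projective variety, and pulling back sections identifies $L$ with a graded linear series on $X'$. This gives Theorem \ref{TheoremVar}, and the proof of Theorem \ref{TheoremRed} is unchanged.

\section{Failure of limits on nonreduced schemes}

For completeness, we show that reducedness cannot be dropped. The construction is that of Example 6.3 \cite{C1}, with a simpler choice of the function $\sigma$.

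\begin{Example}\label{ExampleNR}
Suppose that $d\ge1$ and $X$ is a double hyperplane in $\PP^{d+1}_k$. Then there is a graded linear series $L$ on $X$ with $q(L)=d$ such that $\dim_kL_n/n^d$ converges along no arithmetic sequence.
\end{Example}

\begin{proof}
Write $X=\mbox{Proj}(S)$, where $S=A[y]/(y^2)$ and $A=k[x_0,\ldots,x_d]$. Let $\sigma(n)$ be the largest power of $2$ which is at most $n$. Set $L_0=k$, and for $n\ge1$ set
$$
L_n=x_0^nA_n\oplus yx_0^{n-\sigma(n)}A_{n+\sigma(n)-1}\subset S_{2n}\subset\Gamma(X,\mathcal O_X(2n)).
$$
We have $L_iL_j\subset L_{i+j}$ because $y^2=0$ and $\sigma$ is nondecreasing. Counting monomials,
$$
\frac{d!\,\dim_kL_n}{n^d}=1+\left(1+\frac{\sigma(n)}n\right)^d+O\left(\frac1n\right).
$$
Thus $q(L)\le d$ by (\ref{eqLow}), and equality holds since $x_0^2,x_0x_1,\ldots,x_0x_d\in L_1$. Given an arithmetic sequence, let $n_j$ be its first term which is at least $2^j$, and for large $j$ let $n_j'$ be the preceding term. Then $\sigma(n_j)/n_j\rightarrow1$ and $\sigma(n_j')/n_j'\rightarrow\frac12$, so there are two different limit points.
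\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{LemmaBasic}}
Let $L$ be a graded linear series for the line bundle $\mathcal L$ on the $d$-dimensional projective variety $X$, and let $F=F(L)$.

Suppose that $y_0,\ldots,y_j\in L$ are homogeneous of the same positive degree, with $y_0\ne0$. The ideal of relations among them is homogeneous, so they are algebraically independent over $k$ if and only if $y_1/y_0,\ldots,y_j/y_0$ are. Every finite family in $F$ has this form, so $F$ has transcendence degree $q$ over $k$. Let $x_1,\ldots,x_q$ be a transcendence basis, and let $E=k(x_1,\ldots,x_q)$.

Embed $X$ in a projective space with coordinates $T_0,\ldots,T_N$, where $T_0$ does not vanish identically on $X$. The functions $T_i/T_0$ generate $k(X)$, so among them there is a transcendence basis $z=(z_1,\ldots,z_{d-q})$ of $k(X)$ over $F$. Both statements of the lemma come from the fact that the monomials $z^b$ are linearly independent over $F$.

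First, elements of $F$ which are linearly independent over $E$ remain so over $E(z)$, as we see by clearing denominators in a relation and comparing coefficients of the $z^b$. Thus $[F:E]\le[k(X):E(z)]$. The latter degree is finite, since $k(X)$ is finitely generated and algebraic over $E(z)$. This proves 1.

Next, choose $a\ge0$ such that $\mathcal L^{-1}\otimes\mathcal O_X(a)$ has a nonzero global section $s$. Suppose that $n\ge 1$ and $L_n\ne0$, and let $f_1,\ldots,f_l$ be a basis of $L_n$. The products
$$
s^nf_j\,T_0^nz^b,\qquad 1\le j\le l,\quad b\in\NN^{d-q},\quad b_1+\cdots+b_{d-q}\le n,
$$
are global sections of $\mathcal O_X((a+1)n)$. They are linearly independent over $k$, since division by $s^nf_1T_0^n$ turns them into the functions $(f_j/f_1)z^b$, and the $f_j/f_1$ are $k$-linearly independent elements of $F$. Thus
$$
\binom{n+d-q}{d-q}\dim_kL_n\le\dim_k\Gamma(X,\mathcal O_X((a+1)n)).
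$$
The right side is $O(n^d)$, because the Hilbert polynomial of $X$ has degree $d$. Hence $\dim_kL_n=O(n^q)$, which proves 2. \qed

\end{document}
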